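\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{Bilinear spectral multipliers via imaginary powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wr\'obel's Coifman-Meyer type theorem for bilinear multipliers of a self-adjoint operator. The bilinear operator is expressed by integrals of products of linear multipliers, and these are estimated by H\"older's inequality. No square function or maximal function is needed. The proof also removes the contractivity assumption and uses fewer derivatives of the symbol.
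\end{abstract}

\maketitle

\section{Introduction}

A non-negative self-adjoint operator $L$ on $L^2(X,\nu)$ has spectral multipliers $\mu(L)$, which play the role that Fourier multipliers have on the real line. For many operators an analogue of the Mikhlin-H\"ormander theorem is known: $\mu(L)$ is bounded on $L^p$, $1<p<\infty$, once $\mu$ satisfies scale invariant derivative estimates up to some order $\rho$.

In \cite{W} Wr\'obel introduced the corresponding analogue of the bilinear Fourier multipliers, namely
\begin{equation}
\label{eq:Bm}
B_m(f_1,f_2)(x)=m(L\otimes I,I\otimes L)(f_1\otimes f_2)(x,x),\qquad x\in X.
\end{equation}
He imposed four conditions on $L$. They are the contractivity of $e^{-tL}$ on $L^p$, the linear multiplier theorem \eqref{eq:MH}, a condition \eqref{eq:WD} which gives a meaning to \eqref{eq:Bm}, and a product formula \eqref{eq:PF}. The last three are recalled in Section \ref{sec:Gen}.

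For the Fourier transform, the boundedness of bilinear multipliers with Mikhlin-H\"ormander symbols is a theorem of Coifman and Meyer \cite{CM2}. It was extended to target exponents below $1$ by Grafakos and Torres \cite{GT} and by Kenig and Stein \cite{KS}. The main result of \cite{W}, Theorem 2.1 there, is a counterpart for \eqref{eq:Bm} and symbols with $s>2\rho+4$ derivatives. It is applied in \cite{W} to the discrete Laplacian, the Dunkl Laplacian, and the Jacobi operator. In concrete settings more can be obtained from kernel estimates and maximal inequalities; see Bui and Mukherjee \cite{BM} for the Dunkl transform.

Our goal is an elementary proof of the abstract theorem, in the following slightly stronger form.

\begin{thm*}[Theorem \ref{thm:main}]
Let $L$ be injective and satisfy \eqref{eq:MH}, \eqref{eq:WD}, and \eqref{eq:PF}. If
$$|\la|^{|\alpha|}\,|\partial^{\alpha}m(\la)|\le C,\qquad \la\in(0,\infty)^2,\quad |\alpha|\le 2\rho+2,$$
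then $B_m$ maps $L^{p_1}\times L^{p_2}$ boundedly into $L^p$ for all $1<p_1,p_2,p<\infty$ with $1/p=1/p_1+1/p_2$.
\end{thm*}

The proof in \cite{W}, modelled on Muscalu and Schlag \cite{MS}, cuts $m$ into dyadic pieces and expands each piece in a double Fourier series. The resulting sums are controlled by duality, a square function estimate, and a maximal theorem for $\sup_k|\varphi(2^{-k}L)f|$ imported from \cite{W2}. We use none of these. Instead we subtract from $m$ its boundary values on the two axes, which leaves a symbol decaying away from the diagonal. A single Mellin transform turns the operator with that symbol into $\int_{\RR}a_t(L)f_1\cdot L^{it}f_2\,dt$. The subtracted terms are compositions of linear multipliers with one fixed paraproduct. By \eqref{eq:PF} this paraproduct is a finite combination of Fourier coefficients of functions of the form $U_t(U_{-t-u}f_1\cdot U_uf_2)$, where the $U_t$ are uniformly bounded linear multipliers. Thus \eqref{eq:MH} and H\"older's inequality bound every term.

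Several ingredients have a history. Mellin analysis of bilinear operators goes back to the work of Coifman and Meyer on commutators \cite{CM1}. Expansions in imaginary powers were used for linear spectral multipliers by Cowling \cite{Co} and Meda \cite{Me}, and for Schur multipliers by Potapov and Sukochev \cite{PS}. Grafakos and Kalton \cite{GK} showed, in the Fourier setting, that Marcinkiewicz symbols with even a very slow decay away from the diagonal give bounded bilinear operators. The paraproduct is that of Bony \cite{Bo}, and isolating the diagonal of a sum by averaging over unimodular coefficients is a standard device. Finally, Di Plinio, Li, Martikainen, and Vuorinen \cite{DLMV} removed a maximal function hypothesis from the vector-valued multilinear theory on $\RR^d$, by martingale methods.

Section \ref{sec:Gen} contains the assumptions, the theorem, and its proof. In Section \ref{sec:noPF} we record what the argument gives when \eqref{eq:PF} is dropped.

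We write $\|\cdot\|_p$ for the norm of $L^p=L^p(X,\nu)$. The notation $A\lesssim B$ stands for $A\le CB$, where $C$ depends only on the exponents and on the constants in \eqref{eq:MH} and \eqref{eq:PF}. For $\alpha\in\NN^2$ we put $|\alpha|=\alpha_1+\alpha_2$ and $\la^{\alpha}=\la_1^{\alpha_1}\la_2^{\alpha_2}$. The dyadic dilates of a cutoff function $\varphi$ are denoted by $\varphi_k(\la)=\varphi(2^{-k}\la)$, $k\in\ZZ$.

\section{General bilinear spectral multipliers}
\label{sec:Gen}

We begin with the setting of \cite{W}. For a function $m$ of class $C^s$ on $(0,\infty)$ or on $(0,\infty)^2$ let
$$\|m\|_{MH(s)}=\max_{|\alpha|\le s}\,\sup_{\la}\,|\la|^{|\alpha|}|\partial^{\alpha}m(\la)|.$$
Let $\nu$ be a $\sigma$-finite Borel measure on $X$, and let $L$ be an injective non-negative self-adjoint operator on $L^2$. Its spectral measure $E$ is then carried by $(0,\infty)$. The first assumption is the following.
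\begin{equation}
\tag{MH}\label{eq:MH}
\parbox{\dimexpr\linewidth-5em}{There is an integer $\rho\ge1$ such that $\|\mu(L)\|_{L^p\to L^p}\le C_p\|\mu\|_{MH(\rho)}$ for all $1<p<\infty$ and all $\mu$ for which the right hand side is finite.}
\end{equation}
Denote by $\mA$ the space of those $f\in\bigcap_{1<p<\infty}L^p$ for which $f=E(K)f$ with some compact $K\subset(0,\infty)$. The operators in \eqref{eq:MH} preserve $\mA$. A product of two elements of $\mA$ lies in every $L^p$, $1<p<\infty$.

For a bounded Borel function $m$ on $(0,\infty)^2$ the operator $m(L\otimes I,I\otimes L)$ is the integral of $m$ against $E\otimes E$. The second assumption concerns this operator.
\begin{equation}
\tag{WD}\label{eq:WD}
\parbox{\dimexpr\linewidth-5em}{For such $m$ and for $f_1,f_2\in\mA$, the function $m(L\otimes I,I\otimes L)(f_1\otimes f_2)$ has a continuous representative, and its $L^\infty$ norm is at most $C_{f_1,f_2}\sup|m|$.}
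\end{equation}
One defines $B_m(f_1,f_2)$ by \eqref{eq:Bm}, using this representative. As in \cite{W}, the definition presupposes that continuous functions which agree a.e.\ on $X\times X$ agree at $(x,x)$ for a.e.\ $x$. Then $B_m(f_1,f_2)$ is linear in $m$, and
\begin{equation}
\label{eq:basic}
B_{\mu_1\otimes\mu_2}(f_1,f_2)=\mu_1(L)f_1\cdot\mu_2(L)f_2,\qquad
\|B_m(f_1,f_2)\|_\infty\le C_{f_1,f_2}\sup_{K\times K}|m|.
\end{equation}
Here $K$ is any compact set with $E(K)f_1=f_1$ and $E(K)f_2=f_2$, and the inequality is \eqref{eq:WD} for the symbol $m\mathbf{1}_{K\times K}$. We use \eqref{eq:WD} only through \eqref{eq:basic}.

The last assumption locates the spectrum of the product of a low and a high frequency.
\begin{equation}
\tag{PF}\label{eq:PF}
\parbox{\dimexpr\linewidth-5em}{For some $b>0$ the following holds. Let $\varphi$ and $\psi$ be smooth, with supports in $[0,2^{-b}]$ and $[1/4,4]$, respectively. Let $k\in\ZZ$ and $f_1,f_2\in\mA$. Then $h=\varphi_k(L)f_1\cdot\psi_k(L)f_2$ satisfies $h=\tilde\psi_k(L)h$, where $\tilde\psi_k$ is a smooth cutoff for the interval $[2^{k-3-b},2^{k+3+b}]$ with support in $[2^{k-5-b},2^{k+5+b}]$.}
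\end{equation}

From now on $1<p_1,p_2,p<\infty$ and $1/p=1/p_1+1/p_2$. Following \cite{W}, we call a bilinear operator bounded from $L^{p_1}\times L^{p_2}$ to $L^p$ when the corresponding inequality holds on $\mA\times\mA$.

\begin{thm}
\label{thm:main}
Suppose that the injective non-negative self-adjoint operator $L$ satisfies \eqref{eq:MH}, \eqref{eq:WD}, and \eqref{eq:PF}. If $m\colon(0,\infty)^2\to\CC$ has $\|m\|_{MH(s)}<\infty$ for an integer $s\ge2\rho+2$, then
\begin{equation}
\label{eq:main}
\|B_m(f_1,f_2)\|_p\lesssim\|m\|_{MH(s)}\,\|f_1\|_{p_1}\|f_2\|_{p_2},\qquad f_1,f_2\in\mA.
\end{equation}
\end{thm}

\begin{remark}
This contains \cite[Theorem 2.1]{W}. There $s>2\rho+4$, and the derivatives of $m$ are not required to be continuous. However, their bounds make the derivatives of order less than $s$ locally Lipschitz, so Theorem \ref{thm:main} applies with the order $2\rho+2$.
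\end{remark}

The proof rests on two lemmata. The first one treats symbols that decay away from the diagonal, and it does not use \eqref{eq:PF}.

\begin{lem}
\label{lem:Mellin}
Let $r\colon(0,\infty)^2\to\CC$ have continuous derivatives satisfying
\begin{equation}
\label{eq:decay}
|\la^{\alpha}\partial^{\alpha}r(\la)|\lesssim\min\Big(\frac{\la_1}{\la_2},\frac{\la_2}{\la_1}\Big),\qquad \alpha_1\le\rho,\quad\alpha_2\le\rho+2.
\end{equation}
Then $\|B_r(f_1,f_2)\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}$ for $f_1,f_2\in\mA$.
\end{lem}

\begin{proof}
Take the Mellin transform in the second variable,
$$a_t(\la_1)=\frac1{2\pi}\int_0^\infty r(\la_1,\la_2)\,\la_2^{-it}\,\frac{d\la_2}{\la_2},\qquad t\in\RR.$$
By \eqref{eq:decay} we may differentiate $j\le\rho$ times under the integral and integrate by parts $l\le\rho+2$ times, with no boundary terms. This gives
$$(it)^l\la_1^j\,a_t^{(j)}(\la_1)=\frac1{2\pi}\int_0^\infty\big[(\la_2\partial_2)^l\la_1^j\partial_1^jr\big](\la)\,\la_2^{-it}\,\frac{d\la_2}{\la_2}.$$
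The minimum in \eqref{eq:decay} has integral $2$ with respect to $d\la_2/\la_2$. Taking $l=0$ and $l=\rho+2$ we therefore obtain
$$\|a_t\|_{MH(\rho)}\lesssim(1+|t|)^{-\rho-2}.$$
Fourier inversion in the variable $\log\la_2$ now gives $r(\la)=\int_{\RR}a_t(\la_1)\la_2^{it}\,dt$. This integral converges absolutely in $C(K\times K)$ for every compact $K\subset(0,\infty)$, so \eqref{eq:basic} yields
$$B_r(f_1,f_2)=\int_{\RR}a_t(L)f_1\cdot L^{it}f_2\,dt.$$
Since $\|\la^{it}\|_{MH(\rho)}\lesssim(1+|t|)^{\rho}$, H\"older's inequality and \eqref{eq:MH} show that the integrand has $L^p$ norm $\lesssim(1+|t|)^{-2}\|f_1\|_{p_1}\|f_2\|_{p_2}$. It remains to integrate in $t$.
\end{proof}

The second lemma concerns the paraproduct. Fix a smooth function $\psi$ supported in $[1/2,2]$ with $\sum_k\psi_k=1$ on $(0,\infty)$, and fix an integer $N\ge b+6$. Put $\Delta_k=\psi_k(L)$ and
\begin{equation}
\label{eq:Pi}
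\Pi(f_1,f_2)=\sum_{j<k-N}\Delta_kf_1\cdot\Delta_jf_2,\qquad f_1,f_2\in\mA.
\end{equation}
Only finitely many pairs $(j,k)$ contribute to this sum.

\begin{lem}
\label{lem:para}
We have $\|\Pi(f_1,f_2)\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}$ for $f_1,f_2\in\mA$.
\end{lem}

\begin{proof}
The functions $\sum_ke^{ikt}\psi_k$, $t\in\RR$, have $MH(\rho)$ norm at most $3\|\psi\|_{MH(\rho)}$. By \eqref{eq:MH} the operators $U_t=\sum_ke^{ikt}\Delta_k$ are thus uniformly bounded on $L^{p_1}$, $L^{p_2}$, and $L^p$. Hence, by H\"older's inequality,
$$F(t,u)=U_t\big(U_{-t-u}f_1\cdot U_uf_2\big)\quad\text{satisfies}\quad\|F(t,u)\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}.$$
Multiplying out we find
$$F(t,u)=\sum_{n,l\in\ZZ}e^{i(nt+lu)}P_{n,l},\qquad P_{n,l}=\sum_k\Delta_{k+n}\big(\Delta_kf_1\cdot\Delta_{k+l}f_2\big).$$
The sums in $k$ and $l$ are finite. The sum in $n$ converges in $L^2$, uniformly in $t$ and $u$, by the spectral theorem. So $P_{n,l}$ is a Fourier coefficient of $F$, while $\sum_lP_{n,l}$ is a Fourier coefficient of $F(\cdot,0)$. By Minkowski's inequality,
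\begin{equation}
\label{eq:coef}
\sup_{n,l}\|P_{n,l}\|_p+\sup_n\Big\|\sum_{l\in\ZZ}P_{n,l}\Big\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}.
\end{equation}

If $l<-N$, then \eqref{eq:PF} applies to $\Delta_kf_1\cdot\Delta_{k+l}f_2$, with $\varphi=\psi_l$. As $\psi_{k+n}\tilde\psi_k=0$ for $|n|>N$, we see that $P_{n,l}=0$ when $l<-N$ and $|n|>N$. Exchanging the roles of the two factors, we also have $P_{n,l}=0$ when $l>N$ and $|n-l|>N$, and in particular when $l>2N$ and $|n|\le N$. Using $\sum_n\Delta_{k+n}=I$ and then these two facts in turn, we get
$$\Pi(f_1,f_2)=\sum_{l<-N}\sum_{n\in\ZZ}P_{n,l}=\sum_{|n|\le N}\sum_{l<-N}P_{n,l}
=\sum_{|n|\le N}\Big(\sum_{l\in\ZZ}P_{n,l}-\sum_{l=-N}^{2N}P_{n,l}\Big).$$
The lemma now follows from \eqref{eq:coef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $s=2\rho+2$ and $\|m\|_{MH(s)}=1$. For $j<s$ we have $|\partial_2\partial_1^jm(\la)|\le\la_1^{-j-1}$, so $\partial_1^jm(\cdot,\la_2)$ converges locally uniformly as $\la_2\to0^+$. Hence the boundary value $m_1(\la_1)=m(\la_1,0^+)$ exists, and $\|m_1\|_{MH(s-1)}\le1$. Moreover,
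\begin{equation}
\label{eq:trace}
\big|\la^{\alpha}\partial^{\alpha}[m(\la)-m_1(\la_1)]\big|\le\frac{\la_2}{\la_1},\qquad|\alpha|\le s,\quad\alpha_1,\alpha_2<s.
\end{equation}
Indeed, for $\alpha_2=0$ we integrate the above bound on $\partial_2\partial_1^{\alpha_1}m$ from $0$ to $\la_2$. For $\alpha_2\ge1$ the term $m_1$ drops out, and $\la^{\alpha}|\la|^{-|\alpha|}\le\la_2/\la_1$. The function $m_2(\la_2)=m(0^+,\la_2)$ has the same properties with the variables exchanged. Since $\rho\ge1$, every multi-index in \eqref{eq:decay} is among those in \eqref{eq:trace}.

The symbol of $\Pi$ is the locally finite sum
$$\chi(\la_1,\la_2)=\sum_{j<k-N}\psi_k(\la_1)\psi_j(\la_2).$$
It equals $1$ when $\la_1\ge2^{N+3}\la_2$ and $0$ when $\la_1\le\la_2$. The supports of its terms have bounded overlap, so $|\la^{\alpha}\partial^{\alpha}\chi|\lesssim1$ for $|\alpha|\le s$. Set
$$r(\la)=m(\la)-m_1(\la_1)\chi(\la_1,\la_2)-m_2(\la_2)\chi(\la_2,\la_1).$$
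Then $r$ satisfies \eqref{eq:decay}. In the cone $\la_1>2^{N+3}\la_2$ we have $r=m-m_1$, and this is \eqref{eq:trace}. The cone $\la_2>2^{N+3}\la_1$ is symmetric. Between these cones the minimum in \eqref{eq:decay} is at least $2^{-N-3}$, while $|\la^{\alpha}\partial^{\alpha}r|\lesssim1$ by the product rule.

Finally, \eqref{eq:basic} gives
\begin{equation}
\label{eq:decomp}
B_m(f_1,f_2)=\Pi(m_1(L)f_1,f_2)+\Pi(m_2(L)f_2,f_1)+B_r(f_1,f_2).
\end{equation}
The first two terms are bounded by \eqref{eq:MH} and Lemma \ref{lem:para}, with $p_1$ and $p_2$ exchanged in the second term. The third term is bounded by Lemma \ref{lem:Mellin}. This proves \eqref{eq:main}.
\end{proof}

\section{Bilinear multipliers without the product formula}
\label{sec:noPF}

The introduction of \cite{W} raises the question of relaxing \eqref{eq:PF}. Our argument shows that any substitute has to bound just one operator. In this section $\Pi$ is given by \eqref{eq:Pi} with an arbitrary fixed integer $N\ge2$, and constants may depend on $N$ and on $L$.

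\begin{cor}
\label{cor:noPF}
Suppose that the injective non-negative self-adjoint operator $L$ satisfies \eqref{eq:MH} and \eqref{eq:WD}, and let $s\ge2\rho+2$. Then \eqref{eq:main} holds for all symbols with $m(\cdot,0^+)=m(0^+,\cdot)=0$. It holds for all symbols if and only if $\Pi$ is bounded from both $L^{p_1}\times L^{p_2}$ and $L^{p_2}\times L^{p_1}$ to $L^p$.
\end{cor}

\begin{proof}
The identity \eqref{eq:decomp} and the estimate for $B_r$ were obtained without \eqref{eq:PF}, and they are valid for every $N\ge2$. This proves the first claim and the sufficiency in the second. For the necessity, note that the derivatives of $\chi$ of positive order vanish unless $\la_2\le\la_1\le2^{N+3}\la_2$. Therefore $\|\chi\|_{MH(s)}<\infty$, and we may apply \eqref{eq:main} to $\chi(\la_1,\la_2)$ and to $\chi(\la_2,\la_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

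\bibitem{BM} T. A. Bui, S. Mukherjee, \emph{The bilinear H\"ormander multiplier theorem for the Dunkl transforms}, preprint (2026), arXiv:2612.14526.

\bibitem{CM1} R. R. Coifman, Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. \textbf{212} (1975), 315--331.

\bibitem{CM2} R. R. Coifman, Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57}, Soc. Math. France, Paris, 1978.

\bibitem{Co} M. G. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. (2) \textbf{117} (1983), 267--283.

\bibitem{DLMV} F. Di Plinio, K. Li, H. Martikainen, E. Vuorinen, \emph{Multilinear singular integrals on non-commutative $L^p$ spaces}, arXiv:1905.02139.

\bibitem{GK} L. Grafakos, N. J. Kalton, \emph{The Marcinkiewicz multiplier condition for bilinear operators}, Studia Math. \textbf{146} (2001), 115--156.

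\bibitem{GT} L. Grafakos, R. H. Torres, \emph{Multilinear Calder\'on-Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{KS} C. E. Kenig, E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{Me} S. Meda, \emph{A general multiplier theorem}, Proc. Amer. Math. Soc. \textbf{110} (1990), 639--647.

\bibitem{MS} C. Muscalu, W. Schlag, \emph{Classical and Multilinear Harmonic Analysis}, Vol. II, Cambridge University Press, Cambridge, 2013.

\bibitem{PS} D. Potapov, F. Sukochev, \emph{Operator-Lipschitz functions in Schatten-von Neumann classes}, Acta Math. \textbf{207} (2011), 375--389.

\bibitem{W} B. Wr\'obel, \emph{Approaching bilinear multipliers via a functional calculus}, arXiv:1609.01083.

\bibitem{W2} B. Wr\'obel, \emph{On the consequences of a Mihlin-H\"ormander functional calculus: maximal and square function estimates}, Math. Z. \textbf{287} (2017), 143--153.

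\end{thebibliography}

\end{document}
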